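# A one-step proof of the container and volume theorems for hereditary bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falgas-Ravry, Hancock, Strömberg and Uzzell used hypergraph containers to approximate hereditary bodies by few boxes and to estimate their volume. We give a short self-contained proof. Its core is a new half-page proof of the container theorem itself: the fingerprint is a minimiser, the container is given by a formula, and its edges are counted by one application of the Cauchy–Schwarz inequality. We obtain the volume theorem at full strength. We also show that the approximation theorem, as printed, fails for some measurable bodies. We prove it in every case covered by the original argument, and prove a corrected version for all measurable bodies.

## 1. Introduction

### Setting

We use the framework of [FHSU]. Let $(V_n)$ be a sequence of nonempty finite sets. For each $N\le n$ we are given a family $\Phi=\Phi_{N,n}$ of injections $V_N\to V_n$, called *embeddings*. Throughout, $N$ is fixed, $n\to\infty$, and
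$$r=|V_N|,\qquad m=|V_n|.$$
Random embeddings are uniform in $\Phi$.

The sequence is *good* if $m\to\infty$ and, whenever $r\ge2$,

- $|\Phi|/m\to\infty$, and
- only $o(|\Phi|^2/m)$ pairs of embeddings have images sharing more than one but fewer than $r$ points.

At most $r!\,|\Phi|$ pairs have equal images. So in a good sequence, independent random embeddings $\phi,\psi$ satisfy
$$q_n:=\mathbb P\big(|\phi(V_N)\cap\psi(V_N)|\ge2\big)=o(1/m).\tag{1}$$
The sequence is *homogeneous* if, for all $N\le n$, every point of $V_n$ lies in the image of the same positive number of embeddings.

A *box* is a product $c=\prod_{v\in V_n}A_v$ of measurable subsets of $[0,1]$, called its *sides*. It is *simple* if every side is a finite union of intervals. We write $c_\phi=\prod_{i\in V_N}A_{\phi(i)}$, and $x_\phi=x\circ\phi$ for $x\in[0,1]^{V_n}$. The strict projection $c_{\downarrow\phi}$ of [FHSU] is contained in $c_\phi$, and equals it when $\operatorname{vol}(c)>0$.

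For $b\subseteq[0,1]^{V_N}$, let
$$\operatorname{Forb}(b)_n=\{x\in[0,1]^{V_n}: x_\phi\notin b\text{ for all }\phi\in\Phi\}.$$
A sequence of measurable sets $P_n\subseteq[0,1]^{V_n}$ is *hereditary* if $x\in P_n$ implies $x_\phi\in P_N$ for all $N\le n$ and all embeddings $\phi$. In that case $P_n\subseteq\operatorname{Forb}(b)_n$ for $b=[0,1]^{V_N}\setminus P_N$.

### Results

**Theorem A (approximation by boxes).** *Let $(V_n)$ be good, let $b\subseteq[0,1]^{V_N}$ be measurable, and let $0<\varepsilon<1$. For all large $n$ there is a family $\mathcal C$ of at most $\exp(\varepsilon m)$ simple boxes in $[0,1]^{V_n}$ such that*
$$\mathbb E_\phi\operatorname{vol}(c_\phi\cap b)<\varepsilon\qquad\text{for every }c\in\mathcal C,\tag{2}$$
*and such that the uncovered set $\operatorname{Forb}(b)_n\setminus\bigcup\mathcal C$*

- *(a) is empty, if $b$ has the same volume as its interior;*
- *(b) is null, if $b$ differs from an open set by a null set;*
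- *(c) has volume at most $\varepsilon^m$, for every $b$.*

For a hereditary sequence, let $\beta_n$ be the supremum of the volumes of boxes contained in $P_n$ up to a null set. Thus $-\log\beta_n$ is the extremal entropy $\operatorname{ex}(V_n,P_n)$ of [FHSU].

**Theorem B (volume).** *If $(V_n)$ is good and homogeneous and $(P_n)$ is hereditary, then*
$$\lim_{n\to\infty}\operatorname{vol}(P_n)^{1/|V_n|}=\lim_{n\to\infty}\beta_n^{1/|V_n|}=\inf_N\beta_N^{1/|V_N|}.$$

Theorem B gives [FHSU, Theorem 1.16] in full. The two alternatives there correspond to a positive limit and a zero limit. Theorem A(a) contains [FHSU, Theorem 1.11], in which $b$ is a finite union of simple boxes. We also recover [FHSU, Corollary 1.13].

One statement needs a correction. Theorem 1.12 of [FHSU] asserts, for every hereditary sequence, that $P_n$ can be covered *up to a null set* by at most $\exp(\varepsilon m)$ simple boxes satisfying (2) with $b=[0,1]^{V_N}\setminus P_N$. **This is false in general**, even if non-simple boxes are allowed (Section 5).

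The original proof assumes that $b$ contains, up to null sets, finite unions of simple boxes of volume arbitrarily close to $\operatorname{vol}(b)$. This assumption is equivalent to the hypothesis of (b), as one sees by taking the union of the interiors of these boxes. So part (b) proves Theorem 1.12 wherever the original argument applies, and part (c) repairs it in general. The original proof of the volume theorem passes through Theorem 1.12, so our proof also closes that gap.

### Previous proofs and what is new

The proof in [FHSU] quotes the multicolour container theorem of Falgas-Ravry, O'Connell and Uzzell [FOU]. That theorem is in turn deduced from the container theorem for simple hypergraphs of Saxton and Thomason [ST2]. Most of the work lies in these two quoted results.

The shortest earlier route I know replaces them by a recent proof of the general container theorem of Balogh, Morris and Samotij [BMS] and Saxton and Thomason [ST1].

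- Bernshteyn, Delcourt, Towsner and Tserunyan [BDTT] give a nonalgorithmic proof of about four pages.
- Nenadov and Pham [NP] run a greedy process inside an induction on the uniformity, and then iterate the resulting lemma.
- Campos and Samotij [CS] give two short algorithmic proofs. One maintains an evolving auxiliary hypergraph. The other uses the hard-core model and a lower bound on the probability of a decreasing family, and then needs Janson's inequality to bound the edges in a container. Campos and Cheng [CC] build on [CS] to improve the dependence on the uniformity.

The new ingredient here is the proof of Lemma 1 below. It uses no algorithm, induction, iteration, auxiliary hypergraph or exponential probability estimate. Its error term is controlled directly by (1), so no sparsification or degree cleaning is needed. The rest of the paper uses only textbook measure theory.

Several ideas are borrowed. Fingerprints go back to Kleitman and Winston [KW]. Choosing them by their effect on a random subset is in the spirit of [CS], and mean-square codegree conditions appear in [BS]. The encoding of cells by a hypergraph follows [FOU, FHSU], and the use of homogeneity follows [FHSU]. The weak-limit argument in Section 4 is familiar from independent sets in graphons; see [HR].

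## 2. Containers in one step

A set of vertices of a hypergraph is *independent* if it contains no edge. Repeated edges are allowed and are counted with multiplicity.

**Lemma 1.** *Let $H$ be an $r$-uniform hypergraph on a finite set $\Omega$, let $0<p\le 1/(4r)$, and put*
$$\Lambda=\sum_{(e,e')\in H^2:\ |e\cap e'|\ge2}p^{-|e\cap e'|}.$$
*To each independent set $T$ one can assign a set $C(T)\subseteq\Omega$ so that:*

1. *every independent set $I$ satisfies $T\subseteq I\subseteq C(T)$ for some $T$ with $|T|\le4rp|\Omega|$;*
2. *every $C(T)$ contains at most $2\sqrt{p|\Omega|\Lambda}$ edges.*

We put a vertex in the container if adding it to a random set nearly always raises the independence number by one. Adding a whole edge raises it by at most $r-1$. So each edge of the container is a failure of additivity, and a function of small variance has few such failures.

**Proof.** Let $S$ contain each element of $\Omega$ independently with probability $p$, and write $A+v$ for $A\cup\{v\}$. For independent $T$, define
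$$f_T(A)=\max\{|J\cap A|: J\supseteq T,\ J\text{ independent}\},$$
$$C(T)=\Big\{v\in\Omega:\ \mathbb Ef_T(S+v)-\mathbb Ef_T(S)\ge1-\tfrac1{2r}\Big\}.$$

*Part 1.* Choose $T\subseteq I$ minimising $\mathbb Ef_T(S)+|T|/(4r)$. Comparison with $\varnothing$ gives $|T|/(4r)\le\mathbb Ef_\varnothing(S)\le p|\Omega|$. For $v\in I$, comparison with $T+v$ gives the last step in
$$\mathbb Ef_T(S+v)\ \ge\ \mathbb Ef_{T+v}(S+v)\ =\ \mathbb Ef_{T+v}(S)+1-p\ \ge\ \mathbb Ef_T(S)-\tfrac1{4r}+1-p.$$
The equality holds because every $J$ in the definition of $f_{T+v}$ contains $v$. Hence $v\in C(T)$.

*Part 2.* Let $F=f_T(S)-\mathbb Ef_T(S)$. Changing one element of $S$ changes $F$ by at most $1$. So when the elements are exposed one at a time, each martingale increment has variance at most $p(1-p)$. Therefore $\mathbb EF^2\le p|\Omega|$.

Put $\xi_v=p^{-1}\mathbf 1_{v\in S}-1$. For an edge $e$, put
$$Y_e=p^{-r}\mathbf 1_{e\subseteq S}-1-\sum_{v\in e}\xi_v=\sum_{A\subseteq e,\ |A|\ge2}\ \prod_{v\in A}\xi_v.$$
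No independent set contains $e$, so $f_T(S\cup e)\le f_T(S)+r-1$. If $e\subseteq C(T)$, the first expression for $Y_e$ therefore gives
$$\mathbb E[FY_e]=\mathbb E[F\mid e\subseteq S]-\sum_{v\in e}\mathbb E[F\mid v\in S]\le(r-1)-r\Big(1-\frac1{2r}\Big)=-\frac12.$$
The $\xi_v$ are independent, with mean $0$ and variance $p^{-1}-1$. So the second expression gives
$$\mathbb E[Y_eY_{e'}]=\sum_{A\subseteq e\cap e',\ |A|\ge2}(p^{-1}-1)^{|A|}.$$
This vanishes if $|e\cap e'|\le1$, and is always at most $p^{-|e\cap e'|}$. Suppose $C(T)$ contains $t$ edges, and let $Y$ be the sum of their $Y_e$. By Cauchy–Schwarz,
$$t/2\le|\mathbb E[FY]|\le\sqrt{\mathbb EF^2\cdot\mathbb EY^2}\le\sqrt{p|\Omega|\Lambda}.\qquad\square$$

**Remark.** The lemma contains the usual container theorem, including the sparse range. Let $K\ge1$ and $0<\varepsilon<1$. Suppose that, for $2\le\ell\le r$, every $\ell$-set lies in at most $K\tau^{\ell-1}|H|/|\Omega|$ edges. Take $p=2^{r+2}K\varepsilon^{-2}\tau$. Then
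$$p|\Omega|\Lambda\le K|H|^2\sum_{\ell\ge2}\binom r\ell(\tau/p)^{\ell-1}\le\varepsilon^2|H|^2/4.$$
So the containers have at most $\varepsilon|H|$ edges, and the fingerprints $T$ have size $O_{r,K,\varepsilon}(\tau|\Omega|)$. If $p>1/(4r)$, simply take $T=C(T)=I$.

## 3. Proof of Theorem A

We use the standard estimate that, for $0<\alpha\le1$, an $M$-element set has at most
$$\exp\big(\alpha(1+\log(1/\alpha))M\big)\tag{3}$$
subsets of size at most $\alpha M$. The coefficient of $M$ tends to $0$ with $\alpha$.

**The boxes.** Partition $[0,1]$ into intervals $L_1,\dots,L_k$ of length $1/k$, and call a product of these intervals a *cell*. In each of the three cases we shall choose, independently of $n$, an integer $k$ and a family $\mathcal F$ of cells of $[0,1]^{V_N}$ with
$$\operatorname{vol}\Big(b\setminus\bigcup\mathcal F\Big)\le\varepsilon/2.\tag{4}$$

Define a hypergraph $H$ on $\Omega=V_n\times[k]$ as follows. Each $\phi\in\Phi$ and each cell $\prod_iL_{a_i}\in\mathcal F$ contribute the edge $\{(\phi(i),a_i):i\in V_N\}$.

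By (3), we can fix $p>0$ so small that Lemma 1 covers the independent sets of $H$ by at most $\exp(\varepsilon m/2)$ containers. We have $\Lambda\le p^{-r}k^{2r}q_n|\Phi|^2$ and $|\Omega|=km$. By (1), each container therefore contains $O(\sqrt{mq_n}\,|\Phi|)=o(|\Phi|)$ edges.

To a container $C$ associate the simple box $c$ whose side at $v$ is $\bigcup\{L_a:(v,a)\in C\}$. Let $t_\phi(C)$ be the number of edges contributed by $\phi$ that lie in $C$. If $t_\phi(C)=0$, then $c_\phi$ is disjoint from $\bigcup\mathcal F$. Hence (4) gives
$$\operatorname{vol}(c_\phi\cap b)\le\varepsilon/2+t_\phi(C).\tag{5}$$
Since $\mathbb E_\phi t_\phi(C)=o(1)$ uniformly in $C$, inequality (2) holds for large $n$.

For a cell $R=\prod_vL_{a_v}$ of $[0,1]^{V_n}$, let $G_R=\{(v,a_v):v\in V_n\}$. The edges inside $G_R$ correspond to the embeddings $\phi$ with $R_\phi\in\mathcal F$. If there are none, then $G_R$ lies in a container, and $R$ lies in the associated box.

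**Cases (a) and (b).** Let $O$ be an open set that differs from $b$ by a null set. In case (a), take $O$ to be the interior of $b$. Let $\mathcal F$ consist of the cells contained in $O$. Then (4) holds for large $k$.

If $x\in\operatorname{Forb}(b)_n$ is uncovered, then $x_\phi\in\bigcup\mathcal F$ for some $\phi$, and so $x_\phi\in O\setminus b$. This set is empty in case (a) and null in case (b). Both cases follow.

**Case (c).** Let $K=\lceil2/\varepsilon\rceil$. By (3), fix $\theta>0$ such that $V_n\times[K]$ has at most $\exp(\varepsilon m/2)$ subsets of size at most $\theta m$. Put $\eta=\varepsilon^{r/\theta}$. None of these constants depends on $k$.

Let $\mathcal F$ consist of the cells $Q$ with $\operatorname{vol}(Q\setminus b)\le\eta\operatorname{vol}(Q)$. By the Lebesgue density theorem, almost every point of $b$ lies in such a cell once $k$ is large enough. So we can fix $k$ satisfying (4).

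Take the boxes constructed above. In all possible ways, replace at most $\theta m$ sides by intervals of the form $[(j-1)/K,j/K]$. This gives a family $\mathcal C$ of at most $\exp(\varepsilon m)$ simple boxes. If the image of $\phi$ contains a replaced coordinate, then $\operatorname{vol}(c_\phi)\le1/K\le\varepsilon/2$. So (5) remains true, and with it (2).

Now let $R$ be a cell of $[0,1]^{V_n}$. Take a maximal family of pairwise disjoint edges inside $G_R$, say $s$ of them.

- If $rs\le\theta m$, delete the vertices of these edges from $G_R$. What remains is independent, so it lies in a container. Replacing the sides at the $rs$ deleted coordinates in all possible ways covers $R$.
- If $rs>\theta m$, we have $s$ embeddings $\phi$ with disjoint images and $R_\phi\in\mathcal F$. For uniform $x\in R$, the $s$ events $x_\phi\notin b$ are independent, and each has probability at most $\eta$. Thus
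$$\operatorname{vol}(R\cap\operatorname{Forb}(b)_n)\le\eta^s\operatorname{vol}(R)\le\varepsilon^m\operatorname{vol}(R).$$

Summing over $R$ proves (c). $\square$

## 4. Proof of Theorem B

Fix $N$ and $0<\gamma<1$, and let $b=[0,1]^{V_N}\setminus P_N$. We claim that there is $\delta\in(0,1)$ such that every box $a\subseteq[0,1]^{V_N}$ satisfies
$$\operatorname{vol}(a)\le\beta_N+\gamma+\operatorname{vol}(a\cap b)/\delta.\tag{6}$$

Otherwise there are boxes $a^j=\prod_iA_i^j$ with $\operatorname{vol}(a^j)>\beta_N+\gamma$ and $\operatorname{vol}(a^j\cap b)\to0$. Pass to a subsequence along which each $\mathbf 1_{A_i^j}$ converges weakly in $L^2[0,1]$ to some $g_i$, where $0\le g_i\le1$. Product functions span a dense subspace of $L^2([0,1]^{V_N})$, so $\mathbf 1_{a^j}$ converges weakly to $g(x)=\prod_ig_i(x_i)$. Hence $\int g\ge\beta_N+\gamma$ and $\int_bg=0$. The box $\prod_i\{g_i>0\}$ then lies in $P_N$ up to a null set and has volume greater than $\beta_N$. This contradiction proves (6).

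By homogeneity, each $v\in V_n$ lies in the image of exactly $r|\Phi|/m$ embeddings. So the AM–GM inequality gives, for every box $c\subseteq[0,1]^{V_n}$,
$$\operatorname{vol}(c)^{r/m}=\Big(\prod_{\phi\in\Phi}\operatorname{vol}(c_\phi)\Big)^{1/|\Phi|}\le\mathbb E_\phi\operatorname{vol}(c_\phi).\tag{7}$$

Apply Theorem A(c) with $\varepsilon=\gamma\delta$. By (2), (6) and (7), every $c\in\mathcal C$ has $\operatorname{vol}(c)^{r/m}\le\beta_N+2\gamma$. Thus, for large $n$,
$$\operatorname{vol}(P_n)\le\gamma^m+\exp(\gamma m)(\beta_N+2\gamma)^{m/r}.$$
Take $m$th roots, let $n\to\infty$, and then let $\gamma\to0$. As $N$ was arbitrary,
$$\limsup_n\operatorname{vol}(P_n)^{1/|V_n|}\le\inf_N\beta_N^{1/|V_N|}\le\liminf_n\beta_n^{1/|V_n|}.$$
Since $\beta_n\le\operatorname{vol}(P_n)$, the theorem follows. $\square$

**Without homogeneity.** Corollary 1.13 of [FHSU] replaces homogeneity by two assumptions. The first is that $\beta_n=\exp(-(\pi+o(1))m)$ for some real $\pi$. The second is that for each $\gamma>0$ there are $N$ and $\delta>0$ such that, for large $n$, every box with $\mathbb E_\phi\operatorname{vol}(c_{\downarrow\phi}\setminus P_N)<\delta$ has volume less than $\exp(-(\pi-\gamma)m)$.

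Under these assumptions, Theorem A(c) with $\varepsilon<\min\{\gamma,\delta,\exp(-\pi)\}$ gives
$$\beta_n\le\operatorname{vol}(P_n)\le\exp(-\pi m)+\exp(-(\pi-2\gamma)m).$$
Hence $\operatorname{vol}(P_n)=\exp(-(\pi+o(1))m)$, which is the conclusion of that corollary.

## 5. The uncovered set cannot always be null

This section is not used in the proofs above. It shows that [FHSU, Theorem 1.12] needs a correction.

Let $V_n=[n]$, with all increasing injections as embeddings. This sequence is homogeneous. It is also good, since $|\Phi|=\binom nN$ and $O(n^{2N-2})$ pairs of embeddings share at least two points. Choose an open dense set $U\subseteq\mathbb R$ of measure at most $1/2$, and put
$$U_n=\{x\in\mathbb R^n:x_j-x_i\in U\text{ for all }i<j\},\qquad P_n=U_n\cap[0,1]^n.$$
Then $U_n$ is open and dense, $(P_n)$ is hereditary, and $\operatorname{vol}(P_2)\le1/2$.

**Proposition 2.** *Let $n\ge N=2$. If at most $\exp(n/10)$ boxes, simple or not, cover $P_n$ up to a null set, then one of them satisfies $\mathbb E_\phi\operatorname{vol}(c_{\downarrow\phi}\setminus P_2)>3/10$.*

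**Proof.** We first show that every box $\prod_iA_i$ of positive volume meets $P_n$ in positive volume. The function $y\mapsto\operatorname{vol}\big(\bigcap_i(A_i-y_i)\big)$ is continuous on $\mathbb R^n$, because translation is continuous in $L^1$. It is positive when each $y_i$ is a density point of $A_i$. Hence it is positive at some $y\in U_n$. Choose $D\subseteq\bigcap_i(A_i-y_i)$ of positive measure and sufficiently small diameter. Then $\prod_i(y_i+D)$ lies in both $\prod_iA_i$ and $U_n$, as required.

The complement in $[0,1]^n$ of a finite union of boxes is again a finite union of boxes. By the previous paragraph, the given boxes must therefore cover the whole cube up to a null set. One of them, $c$, thus has volume at least $\exp(-n/10)$. For this box $c_{\downarrow\phi}=c_\phi$, and (7) gives
$$\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_2)\ge\exp(-1/5)-\tfrac12>\tfrac3{10}.\qquad\square$$

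So the printed statement fails for $N=2$ and $\varepsilon=1/10$.
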